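\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\gol}{\mathfrak{l}}
\newcommand{\gou}{\mathfrak{u}}
\newcommand{\ubar}{\overline{\mathfrak{u}}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tL}{\widetilde{L}}

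\title{Contact projective invariants on symplectic spinors\\ and the twistor equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the classification, due to Křižka and Somberg, of singular vectors in the generalized Verma modules for $\mathfrak{sp}(2n+2,\C)$ induced from the twisted Segal--Shale--Weil representation, and hence of the $\mathrm{Mp}(2n+2,\R)$-equivariant differential operators on symplectic spinors over $\mathbb{RP}^{2n+1}$. One operator identity reduces the problem to the flat twistor equation, which is solved by the Poincaré lemma. No decomposition into irreducible modules is needed, and the argument applies to every module over the Weyl algebra. We also prove the factorization that these authors conjectured for the contact powers of the symplectic Dirac operator.
\end{abstract}

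\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Symplectic spinors go back to B.\,Kostant, \cite{Kostant1974}, and the Dirac operator acting on them is the subject of the monograph \cite{HH}. They were brought into contact projective geometry in \cite{Kadlcakova}, and the first order invariant operators of that geometry were classified in \cite{Krysl}. On the homogeneous model $\mathbb{RP}^{2n+1}$, L.\,Křižka and P.\,Somberg determined the equivariant operators of all orders, \cite{KS}. These are the contact powers of the symplectic Dirac operator, a series of twistor operators and, for $n=1$ only, one further series. The classification rests on the main result of that article, \cite[Theorem 3.6]{KS}, which lists the singular vectors in the corresponding generalized Verma modules.

The proof in \cite{KS}, the only one we know of, follows the F-method of \cite{KOSS}. It splits the module into isotypical components for the Levi subalgebra by means of the Fischer decomposition and the highest weights of its summands, \cite{DSS}. On each component it derives two systems of necessary conditions. These leave four families of candidates, which are then tested one at a time.

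In the present article the module is not decomposed. We view its elements as polynomials in the central variable $t$ of the Heisenberg nilradical and use two observations. The first is that the action of the highest root vector, added to a divergence of the remaining equations, is just a multiple of $\partial_t$ in each degree, and this multiple vanishes in at most one degree. In all other degrees a singular vector is therefore independent of $t$, and its equations become a twistor equation on the flat symplectic space. The second is that, in the exceptional degree, the leading coefficient in $t$ satisfies a twistor equation too, and this gives uniqueness. The classification thus needs only the Poincaré--Birkhoff--Witt theorem and the canonical commutation relations. In particular, it holds at once for polynomial, smooth and distributional spinors.

Several ingredients have earlier sources, although we prove all of them. The formulas for the action are those of \cite[Theorem 2.2]{KS}. The divergence mentioned above is the operator $P_2$ of \cite{KS}, where it is not compared with the highest root vector, and our existence lemma is essentially the verification made in \cite[Lemma 3.5]{KS}. The polynomial solutions of the symplectic twistor equation were found by M.\,Dostálová and P.\,Somberg with the help of the metaplectic Howe duality, \cite{DS1}, \cite{DS2}. We use an integrability condition instead, as is customary for Riemannian twistor spinors, cf.\ \cite{BFGK}. The passage from singular vectors to differential operators is the standard one, cf.\ \cite{Kostant1975}, \cite{CS}, \cite[Section 4]{KS}.

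Section \ref{sec:modules} introduces the modules and derives the action of the Lie algebra from two commutators. Section \ref{sec:singular} contains three lemmas and the classification, Theorem \ref{thm:main}. In Section \ref{sec:operators} we deduce the list of equivariant differential operators and, as a supplement, prove the product formula conjectured in \cite{KS}. Appendix \ref{app} matches our conventions with those of \cite{KS} and corrects a misprint in a coefficient there.

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\imag$ for the imaginary unit. Statements of \cite{KS} are numbered as in the arXiv version.

\section{The contact projective structure and generalized Verma modules}
\label{sec:modules}

\subsection{The Lie algebra and symplectic spinors}

Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n$, $n\in\N$. We enlarge it to $\widehat V=V\oplus\C\xi\oplus\C\eta$, where $\xi,\eta$ are orthogonal to $V$ and $\omega(\xi,\eta)=1$. The Poisson bracket extending $\omega$ turns $\gog=S^2\widehat V$ into the Lie algebra $\mathfrak{sp}(2n+2,\C)$. For $u\in V$ we put
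\begin{align*}
C=\eta^2,\qquad F_u=\eta u,\qquad H=-\xi\eta,\qquad B_u=\xi u,\qquad A=\xi^2 .
\end{align*}
The element $H$ defines the contact grading of $\gog$. The opposite nilradical $\ubar=\gog_{-2}\oplus\gog_{-1}$ is spanned by $C$ and the $F_u$, the Levi subalgebra is $\gol=\gog_0=\C H\oplus S^2V$, and the nilradical $\gou=\gog_1\oplus\gog_2$ is spanned by the $B_u$ and $A$. The parabolic subalgebra of contact projective geometry is $\gop=\gol\oplus\gou$. We have
\begin{align}\label{eq:brackets}
\begin{aligned}
[F_u,F_v]&=\omega(u,v)C, &\qquad [B_u,F_v]&=uv-\omega(u,v)H,\\
[B_u,B_v]&=\omega(u,v)A, &\qquad [A,F_v]&=2B_v .
\end{aligned}
\end{align}
In particular, the $F_u$ generate $\ubar$ and the $B_u$ generate $\gou$.

Let $\mS$ be any module over the Weyl algebra of $V$, that is, a vector space with operators $\gamma_u$, linear in $u\in V$, such that $[\gamma_u,\gamma_v]=\omega(u,v)$. For $\lambda\in\C$ we make $\mS$ a $\gop$-module $\mS_\lambda$ by letting $uv\in S^2V$ act as
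\begin{align*}
\tfrac12(\gamma_u\gamma_v+\gamma_v\gamma_u)=\gamma_u\gamma_v-\tfrac12\omega(u,v),
\end{align*}
$H$ as $\lambda$, and $\gou$ as zero. To obtain the Segal--Shale--Weil representation, choose a basis $(\sx_1,\dots,\sx_n,\sy_1,\dots,\sy_n)$ of $V$ with
\begin{align}\label{eq:standard}
\omega(\sx_j,\sy_k)=\imag\delta_{jk},\qquad \omega(\sx_j,\sx_k)=\omega(\sy_j,\sy_k)=0,
\end{align}
and let $\gamma_{\sx_j}=\imag\partial_{q_j}$ and $\gamma_{\sy_j}=q_j$ act on $\C[q_1,\dots,q_n]$, on the Schwartz space $\mathcal S(\R^n)$, or on the tempered distributions $\mathcal S'(\R^n)$.

We want to determine the space $\cM^\gou$ of singular vectors, i.e.\ vectors annihilated by $\gou$, in the generalized Verma module
\begin{align*}
\cM=M^\gog_\gop(\mS_\lambda)=U(\gog)\otimes_{U(\gop)}\mS_\lambda .
\end{align*}

\subsection{The polynomial model}

The Poincaré--Birkhoff--Witt theorem and the symmetrization map $S(\ubar)\to U(\ubar)$ identify $\cM$ with $S(\ubar)\otimes\mS$. Writing $u$ for $F_u$ and $t$ for $C$ in the symmetric algebra, we get
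\begin{align*}
\cM=\C[t]\otimes S(V)\otimes\mS .
\end{align*}
Let $x_u$ be multiplication by $u\in V$, and let $\partial_u$ be the derivation of $S(V)$ with $\partial_uv=\omega(u,v)$. Let $E$ be the Euler operator of $S(V)$. We grade $\cM$ by the eigenvalues of $N=E+2t\partial_t$.

Fix bases $(v_j)$ and $(v^j)$ of $V$ with $\omega(v^j,v_k)=\delta_{jk}$. For two families of operators $Y_u$, $Z_u$, linear in $u$, we write $Y\cdot Z=\sum_jY_{v_j}Z_{v^j}$, and we call the passage from $Z$ to $Y\cdot Z$ the contraction with $Y$. The symplectic Dirac operator and its companion are
\begin{align*}
D=\gamma\cdot\partial,\qquad X=x\cdot\gamma .
\end{align*}
The tensor $\sum_jv_j\otimes v^j$ is skew-symmetric, so that
\begin{align}\label{eq:contractions}
\begin{aligned}
\gamma\cdot\gamma&=-n, &\qquad \partial\cdot\gamma&=-D, &\qquad x\cdot\partial&=E,\\
\partial\cdot\partial&=0, &\qquad \gamma\cdot x&=-X, &\qquad \partial\cdot x&=-E-2n .
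\end{aligned}
\end{align}
Directly from the definitions,
\begin{align}\label{eq:commutators}
[\partial_u,X]=\gamma_u,\qquad [X,\gamma_u]=x_u,\qquad [D,x_u]=\gamma_u,\qquad [\gamma_u,D]=\partial_u .
\end{align}

\begin{theorem}\label{thm:action}
Put $K=E+t\partial_t-\lambda$. Then $\gog$ acts on $\cM$ by
\begin{align}
F_u&=x_u+\tfrac12t\partial_u, & C&=t, \label{eq:lower}\\
uv&=x_u\partial_v+x_v\partial_u+\gamma_u\gamma_v-\tfrac12\omega(u,v), & H&=\lambda-N, \label{eq:levi}\\
B_u&=(K-\tfrac12)\partial_u+\gamma_uD+2x_u\partial_t, & A&=4K\partial_t+D^2. \label{eq:raise}
\end{align}
\end{theorem}

\begin{proof}
For $Y,Z\in\ubar$ the bracket $[Y,Z]$ is central in $\ubar$. Hence the symmetrization of the monomial $YZ^k$ is $YZ^k-\frac k2[Y,Z]Z^{k-1}$. As the powers $Z^k$ span $S(\ubar)$, this proves \eqref{eq:lower}. The formulas \eqref{eq:levi} hold because symmetrization commutes with the adjoint action of $\gol$.

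Let $B'_u$ and $A'$ denote the right hand sides in \eqref{eq:raise}. The commutators $[\,\cdot\,,F_v]$ of the operators $K$, $\partial_u$, $D$, $x_u$, $\partial_t$ are $x_v$, $\omega(u,v)$, $\gamma_v$, $\frac12\omega(u,v)t$, $\frac12\partial_v$, respectively. Therefore
\begin{align*}
[B'_u,F_v]&=x_v\partial_u+\omega(u,v)(K-\tfrac12)+\gamma_u\gamma_v+\omega(u,v)t\partial_t+x_u\partial_v=uv-\omega(u,v)H,\\
[A',F_v]&=4x_v\partial_t+2K\partial_v+\gamma_vD+D\gamma_v=2B'_v .
\end{align*}
By \eqref{eq:brackets}, the operator $B_u-B'_u$ commutes with all $F_v$. It annihilates $\mS$, which generates $\cM$ under the $F_v$, so it is zero. The same argument now gives $A=A'$.
\end{proof}

\section{Singular vectors and the twistor equation}
\label{sec:singular}

In this section we use the parameters
\begin{align*}
m=\lambda+\tfrac32,\qquad a=2(\lambda+n+1)=2m+2n-1,
\end{align*}
the spaces $\cP_r=S^rV\otimes\mS$ and $M_r=\cP_r\cap\ker D$, so that $M_0=\mS$, and the operators
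\begin{align*}
\Theta_u(\kappa)=\kappa\partial_u+\gamma_uD,\qquad \kappa\in\C .
\end{align*}
Since $H$ preserves $\cM^\gou$, it is enough to find the homogeneous singular vectors. A vector of degree $d$ has the form $R=\sum_kt^kR_k$ with $R_k\in\cP_{d-2k}$. By \eqref{eq:raise}, it is singular if and only if
\begin{align}\label{eq:system}
\Theta_u(d-k-m)R_k+2(k+1)x_uR_{k+1}=0
\end{align}
for all $u\in V$ and $k\in\N_0$. For $d=a$ the argument of $\Theta_u$ equals $\kappa_{a-2k}$, where
\begin{align*}
\kappa_r=n+\tfrac12(r-1).
\end{align*}

\begin{lemma}\label{lem:key}
A singular vector of degree $d\neq a$ does not depend on $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:raise} and \eqref{eq:contractions} we have $\partial\cdot B=-D^2-2(E+2n)\partial_t$. Hence
\begin{align*}
A+\partial\cdot B=(4K-2E-4n)\partial_t=2\partial_t(N-a),
\end{align*}
and the left hand side annihilates every singular vector.
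\end{proof}

\begin{lemma}\label{lem:twistor}
Let $r\in\N$. The space of all $\phi\in\cP_r$ satisfying $\Theta_u(\kappa)\phi=0$ for every $u\in V$ is
\begin{enumerate}
\item[1)] $M_r$, if $\kappa=0$;
\item[2)] $XM_{r-1}$, if $\kappa=n$ and at least one of $n$, $r$ equals $1$;
\item[3)] zero in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction with $\gamma$ gives $(\kappa-n)D\phi=0$. For $\kappa\neq n$ the equations thus amount to $D\phi=0$ and $\kappa\partial_u\phi=0$, and the claim follows.

For $\kappa=n$ the equations say that
\begin{align}\label{eq:primitive}
\partial_u\phi=\gamma_u\psi\qquad\text{for all } u\in V
\end{align}
with some $\psi\in\cP_{r-1}$, since contraction of \eqref{eq:primitive} with $\gamma$ forces $D\phi=-n\psi$. By the Poincaré lemma for polynomial forms, a given $\psi$ occurs in \eqref{eq:primitive} if and only if the one-form $u\mapsto\gamma_u\psi$ is closed, i.e.
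\begin{align}\label{eq:closed}
\gamma_v\partial_u\psi=\gamma_u\partial_v\psi\qquad\text{for all } u,v\in V .
\end{align}
In that case $\phi=\frac1rX\psi$, as we see by contracting \eqref{eq:primitive} with $x$.

Putting $v=v_j$, $u=v^j$ in \eqref{eq:closed} and summing over $j$, we get $D\psi=0$. For $n=1$ this is equivalent to \eqref{eq:closed}, because $\Lambda^2V$ is one-dimensional. For $n\geq2$ we contract \eqref{eq:closed} with $\gamma$ in the variable $v$ and obtain
\begin{align*}
-n\partial_u\psi=D\gamma_u\psi=\gamma_uD\psi-\partial_u\psi=-\partial_u\psi .
\end{align*}
So for $n\geq 2$ the condition \eqref{eq:closed} holds exactly when $\psi$ is constant, that is, when $r=1$ or $\psi=0$.
\end{proof}

For $a\in\N_0$ we define
\begin{align}\label{eq:T}
T_a=\sum_{k=0}^{\lfloor a/2\rfloor}c_kt^kX^{a-2k},\qquad
c_k=\Big(\!-\frac14\Big)^{k}\frac{a!}{(a-2k)!}\binom{n+\frac{a-1}2}{k}.
\end{align}
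None of these coefficients is zero.

\begin{lemma}\label{lem:existence}
If $a=2(\lambda+n+1)\in\N$, then $T_as$ is a singular vector for every $s\in\mS$.
\end{lemma}

\begin{proof}
Induction on $r$, using the first two relations in \eqref{eq:commutators}, gives
\begin{align*}
\partial_uX^rs=r\gamma_uX^{r-1}s+\tbinom r2x_uX^{r-2}s .
\end{align*}
Contracting with $\gamma$, we find
\begin{align}\label{eq:DX}
DX^rs=-r\kappa_rX^{r-1}s ,
\end{align}
and so $\Theta_u(\kappa_r)X^rs=\kappa_r\binom r2x_uX^{r-2}s$. The system \eqref{eq:system} for $T_as$ therefore follows from
\begin{align*}
\kappa_r\tbinom r2c_k+2(k+1)c_{k+1}=0,\qquad r=a-2k\geq2,
\end{align*}
which is immediate from \eqref{eq:T}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\in\N$ and $\lambda\in\C$, and put $a=2(\lambda+n+1)$ and $m=\lambda+\frac32$. For every module $\mS$ over the Weyl algebra of $V$ we have
\begin{align*}
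M^\gog_\gop(\mS_\lambda)^\gou=
\begin{cases}
M_0, & \text{if $a\notin\N$},\\
M_0\oplus T_aM_0, & \text{if $a\in\N$, $m\notin\N$},\\
M_0\oplus M_m\oplus T_aM_0, & \text{if $m\in\N$, $n\geq2$},\\
M_0\oplus M_m\oplus XM_m\oplus T_aM_0, & \text{if $m\in\N$, $n=1$}.
\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
The singular vectors of degree $0$ form $M_0$. Let $d\in\N$.

1) Suppose that $d\neq a$. By Lemma \ref{lem:key} and \eqref{eq:system}, the singular vectors of degree $d$ are precisely the solutions $R\in\cP_d$ of $\Theta_u(d-m)R=0$. By Lemma \ref{lem:twistor}, they form $M_m$ if $d=m$, they form $XM_{d-1}$ if $d=m+n$ and $n$ or $d$ equals $1$, and they vanish otherwise. The possibility $d=m+n=1$ is excluded, since it gives $a=1=d$. We are left with $M_m$ for $m\in\N$, and with $XM_m$ for $m\in\N$, $n=1$. Conversely, for $m\in\N$ we have $m<m+n<a$, so these degrees do differ from $a$.

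2) Suppose that $d=a$. Let $R\neq0$ be a singular vector of degree $a$, and let $R_k\in\cP_r$, $r=a-2k$, be its leading coefficient in $t$. By \eqref{eq:system} we have $\Theta_u(\kappa_r)R_k=0$. As $\kappa_r>n$ for $r\geq2$, Lemma \ref{lem:twistor} shows that either $r=0$, or $r=1$ and $R_k\in X\mS$. Thus every non-zero singular vector of degree $a$ has degree exactly $k=\lfloor a/2\rfloor$ in $t$, and its leading coefficient is $c_kX^rs$ for some $s\in\mS$. The vector $R-T_as$ is singular by Lemma \ref{lem:existence} and has no term in $t^{\lfloor a/2\rfloor}$, so it is zero. Hence the singular vectors of degree $a$ form $T_aM_0$.
\end{proof}

For the Segal--Shale--Weil representation this is \cite[Theorem 3.6]{KS}. In that case $\mS$ is the sum of its even and odd parts $\mS^\pm$, and $\cM$ is the sum of the two modules induced from them. Since the $\gamma_u$ are odd, the singular vectors in $M^\gog_\gop(\mS^\pm_\lambda)$ are obtained by replacing $M_0$, $M_m$, $XM_m$, $T_aM_0$ with
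\begin{align*}
\mS^\pm,\qquad M_m^\pm,\qquad XM_m^\mp,\qquad T_a\mS^{\pm(-1)^a},
\end{align*}
where $M_m^\pm=M_m\cap(S^mV\otimes\mS^\pm)$.

The operators $X$ and $t$ commute with the action of $S^2V$. The map $T_a\colon\mS\to\cM$ is injective, because the leading coefficient of $T_as$ is a non-zero multiple of $s$ or of $Xs$, and $DXs=-ns$. So for $a\in\N$ it induces a homomorphism $M^\gog_\gop(\mS_{\lambda-a})\to M^\gog_\gop(\mS_\lambda)$. The first examples are
\begin{align*}
T_1&=X, & T_2&=X^2-\tfrac14(2n+1)t,\\
T_3&=X^3-\tfrac32(n+1)tX, & T_4&=X^4-\tfrac32(2n+3)tX^2+\tfrac3{16}(2n+1)(2n+3)t^2 .
\end{align*}

\section{Equivariant differential operators on symplectic spinors}
\label{sec:operators}

\subsection{The classification}

We use the basis \eqref{eq:standard}. Let $\widehat V_\R$ be the real span of $\sx_j$, $\sy_j$, $\xi$ and $\imag\eta$. Then $\imag S^2\widehat V_\R$ is a real form of $\gog$, which we take as the Lie algebra of $\tG=\mathrm{Mp}(2n+2,\R)$. Let $\tP=\tL U$ be the parabolic subgroup belonging to $\gop$, so that $\tG/\tP\simeq\mathbb{RP}^{2n+1}$, and let $\overline U$ be the opposite unipotent radical. For a smooth $\tL$-module $\mW$, extended trivially to $U$, we denote by $I(\mW)$ the space of smooth maps $f\colon\tG\to\mW$ with $f(gp)=p^{-1}f(g)$ for $p\in\tP$. Modules are Hausdorff and locally convex. Differential operators have finite order, and their coefficients are continuous linear maps.

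Now take $\mS=\mathcal S'(\R^n)$. Let $\mV_\lambda$ be the Schwartz space with a smooth action of $\tL$ such that its continuous dual is $\mS_\lambda$ as an $\gol$-module. This fixes the action of the identity component of $\tL$, and the extension to $\tL$ may be chosen arbitrarily. Let $\varrho$ denote the action of $U(\gog)$ by left-invariant differential operators. For $f\in I(\mV_\lambda)$ the formula
\begin{align*}
\langle f,Y\otimes s\rangle=\langle\varrho(Y)f,s\rangle,\qquad Y\in U(\gog),\ s\in\mS,
\end{align*}
assigns a function on $\tG$ to each vector in $\cM$. It is well defined, since $\varrho(Y)f=-Yf$ for $Y\in\gop$. For $w\in\cM$, $Y\in\gog$ and $l\in\tL$ we have
\begin{align}\label{eq:pairing}
\varrho(Y)\langle f,w\rangle=\langle f,Yw\rangle,\qquad \langle f,w\rangle(gl)=\langle f,lw\rangle(g),
\end{align}
where $l(Y\otimes s)=\mathrm{Ad}(l)Y\otimes ls$.

The component of degree $d$ in $\cM$ is a finite sum of copies of $\mS$. It is therefore the continuous dual of an $\tL$-module $J_d$, a finite sum of copies of the Schwartz space, and the pairing defines a smooth map $j_df\colon\tG\to J_d$. The values $j_df(e)$ are the Taylor coefficients of $f|_{\overline U}$ in exponential coordinates. They determine the jet of $f$ at $e$, and any finite number of them can be prescribed freely. Let $W_d$ be the space of singular vectors of degree $d$, and put
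\begin{align*}
\mW_d=J_d/W_d^\perp,\qquad \Delta_df=j_df \bmod W_d^\perp .
\end{align*}
The space $W_d$ is $\tL$-stable and weakly closed, so $\mW_d$ is a smooth $\tL$-module with continuous dual $W_d$.

\begin{theorem}\label{thm:operators}
Each $\Delta_d$ is a $\tG$-equivariant differential operator $I(\mV_\lambda)\to I(\mW_d)$. Every $\tG$-equivariant differential operator $I(\mV_\lambda)\to I(\mW)$ is, in a unique way, a finite sum $\sum_db_d\circ\Delta_d$ with continuous $\tL$-homomorphisms $b_d\colon\mW_d\to\mW$. Apart from the identity $\Delta_0$, the non-zero operators $\Delta_d$ are the following.
\begin{enumerate}
\item[1)] For $\lambda=-n-1+\frac a2$ with $a\in\N$, the contact power $\cD_a\colon I(\mV_\lambda)\to I(\mV_{\lambda-a})$ of the symplectic Dirac operator. It has order $a$ and is given by $\langle\cD_af,s\rangle=\langle f,T_as\rangle$.
\item[2)] For $\lambda=m-\frac32$ with $m\in\N$, the twistor operator of order $m$, whose target module has dual $M_m$.
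\item[3)] For $n=1$ and $\lambda=m-\frac32$ with $m\in\N$, an operator of order $m+1$, whose target module has dual $XM_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:pairing}, the map $\Delta_df$ is right $U$-invariant and $\tL$-equivariant. Clearly $\Delta_d$ commutes with left translations.

Let $\Delta\colon I(\mV_\lambda)\to I(\mW)$ be an equivariant differential operator. At $e$, and by equivariance everywhere, we have $\Delta f=\sum_db_d(j_df)$ with finitely many continuous linear maps $b_d\colon J_d\to\mW$. For a continuous functional $\alpha$ on $\mW$, the vector $w=\sum_d\alpha\circ b_d\in\cM$ satisfies $\alpha(\Delta f)=\langle f,w\rangle$. This function is right $U$-invariant, so $\langle f,Yw\rangle=0$ for all $f$ and all $Y\in\gou$. Hence $w$ is singular and $\alpha\circ b_d\in W_d$. As the functionals $\alpha$ separate points, $b_d$ vanishes on $W_d^\perp$. The induced maps on the $\mW_d$ are unique and $\tL$-equivariant, because the values $\Delta_df(e)$ can be prescribed freely.

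The spaces $W_d$ are listed in Theorem \ref{thm:main}. The left inverse of $T_a$ read off from its leading coefficient has entries in the Weyl algebra. So the transpose of $T_a$ is a continuous split surjection from $J_a$ onto the Schwartz space, and it identifies $\mW_a$ with a module $\mV_{\lambda-a}$.

Finally, $\Delta_d$ has order exactly $d$ if some vector in $W_d$ has a non-zero term free of $t$. Let $s=e^{-|q|^2/2}$. Then $X^as\neq0$, its coefficient of $\sx_1^a$ being $(\imag q_1)^as$. For $u=\sx_1+\imag\sy_1$ we have $\gamma_us=0$, whence $0\neq x_u^ms\in M_m$. Moreover $Xx_u^ms=x_u^mXs\neq0$.
\end{proof}

Restriction to $\overline U$ gives these operators in the non-compact picture, where they intertwine the infinitesimal actions of $\gog$. This is \cite[Theorem 4.3]{KS}, together with its analogue for $n=1$. The operators for the two simple metaplectic submodules are obtained by restricting to even or odd Schwartz functions.

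\subsection{Factorization of the contact powers}

In the non-compact picture all the operators $\cD_a$ act on the same space $\mathcal C^\infty(\overline U,\mathcal S(\R^n))$, so they can be composed. Recall that $\varrho(C)$ is a derivative along the center of $\overline U$.

\begin{theorem}\label{thm:factorization}
For all $k\in\N_0$ we have
\begin{align*}
\cD_{2k+1}=\cD_1\prod_{j=1}^k\big(\cD_1^2-j^2\varrho(C)\big),\qquad
\cD_{2k+2}=\prod_{j=0}^k\big(\cD_1^2-(j+\tfrac12)^2\varrho(C)\big).
\end{align*}
\end{theorem}

\begin{proof}
The operator $Q=X+\frac12tD$ commutes with every $F_u$ by \eqref{eq:commutators}, and it agrees with $T_1$ on $\mS$. Thus $\langle\cD_1f,w\rangle=\langle f,Qw\rangle$ on $\overline U$ for all $w\in U(\ubar)\otimes\mS$, and likewise $\langle\varrho(C)f,w\rangle=\langle f,tw\rangle$. It therefore suffices to prove
\begin{align}\label{eq:step}
T_{a+2}s=\big(Q^2-\tfrac14(a+1)^2t\big)T_as
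\end{align}
for $a\in\N_0$ and $s\in\mS$.

Put $\tau=-\frac14t$ and $s_r=X^rs/r!$, with $s_r=0$ for $r<0$. By \eqref{eq:DX},
\begin{align*}
Qs_r=(r+1)s_{r+1}+(2n+r-1)\tau s_{r-1}.
\end{align*}
The numbers $\beta_k=\binom{n+(a-1)/2}{k}$, with $\beta_{-1}=0$, satisfy $(2n+a+1-2k)\beta_{k-1}=2k\beta_k$. Applying $Q$ twice to $T_as=a!\sum_k\beta_k\tau^ks_{a-2k}$, we get
\begin{align*}
QT_as&=(a+1)!\sum_k\beta_k\tau^ks_{a+1-2k},\\
Q^2T_as&=(a+1)!\sum_k\big((a+2)\beta_k+\beta_{k-1}\big)\tau^ks_{a+2-2k}.
\end{align*}
Adding $(a+1)^2\tau T_as$ to the last line gives $(a+2)!\sum_k(\beta_k+\beta_{k-1})\tau^ks_{a+2-2k}$. By Pascal's rule this is $T_{a+2}s$, which proves \eqref{eq:step}.
\end{proof}

\begin{appendices}

\section{Comparison of conventions}
\label{app}

In the basis \eqref{eq:standard}, the elements $f_j$, $g_j$, $c$, $h$ of $\gog$ used in \cite{KS} are $-F_{\sx_j}$, $-F_{\sy_j}$, $-\imag C$, $H$. The polynomial variables $x_j$, $y_j$, $z$ used there are $\sx_j$, $\sy_j$, $\imag t$, and
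\begin{align*}
X_s=\sum_{j=1}^n(\imag\sx_jq_j+\sy_j\partial_{q_j})=X,\qquad
D_s=\sum_{j=1}^n\Big(\imag q_j\frac{\partial}{\partial\sy_j}-\partial_{q_j}\frac{\partial}{\partial\sx_j}\Big)=\imag D .
\end{align*}
Our $\lambda$ is the parameter of \cite[Theorem 3.6]{KS}, while the parameter in \cite[Theorem 2.2]{KS} is our $\lambda+n+1$. The condition $m\in\N$ appears there as $\lambda+\frac12\in\N_0$, and our $\mV_\lambda$ is denoted by $\mS^\vee_{-\lambda}$.

In these variables \eqref{eq:T} reads
\begin{align*}
T_a=\sum_{k=0}^{\lfloor a/2\rfloor}\imag^k(k!)^2\binom{\frac a2}{k}\binom{\frac{a-1}2}{k}\binom{n+\frac{a-1}2}{k}z^kX_s^{a-2k}.
\end{align*}
This is the operator $T^n_a$ of \cite{KS}. The closed formula in the arXiv version has $k!$ in place of $(k!)^2$. That is a misprint: both the recurrence defining $T^n_a$ there and the example $a=4$ given there agree with the formula above.

In the exponential coordinates $(\hat x,\hat y,\hat z)$ for the basis $(f_j,g_j,c)$ we have
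\begin{align*}
\varrho(f_j)=\partial_{\hat x_j}+\tfrac12\hat y_j\partial_{\hat z},\qquad
\varrho(g_j)=\partial_{\hat y_j}-\tfrac12\hat x_j\partial_{\hat z},\qquad
\varrho(C)=\imag\partial_{\hat z}.
\end{align*}
Hence
\begin{align*}
-\cD_1=\sum_{j=1}^n\big(\imag q_j\varrho(f_j)-\partial_{q_j}\varrho(g_j)\big)
\end{align*}
is the operator written $D_{\hat s}+\frac12X_{\hat s}\partial_{\hat z}$ in \cite{KS}. With the normalization $D_a=(-1)^a\cD_a$, Theorem \ref{thm:factorization} is the conjecture stated at the end of \cite[Section 4]{KS}.

\end{appendices}

\end{document}
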